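\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\nt}[1]{\|#1\|_{\mathbb T}}
\DeclareMathOperator*{\UC}{UC-lim}

\begin{document}
\title{The optimal constant in Chu's recurrence theorem for two commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu proved that in an ergodic $\Z^2$-system a set $A$ of measure $\delta$ satisfies $\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)>\delta^4-\varepsilon$ for a syndetic set of $n$. Let $M(\delta)$ be the best constant that can replace $\delta^4$. We give an explicit improvement at every density, and show that $M(3/4)=13/32$ and
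$M\big((N-1)(N-2)/N^2\big)=(N-1)(N-2)^4/N^5$ for all large integers $N$. Between the latter densities we find the exact order of an oscillating correction term. It follows that Mandache's triforce function is not convex, and that $M$ is strictly larger than its convex envelope on infinitely many intervals.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{system} $(X,\mu,T_1,T_2)$ is a standard probability space with two commuting invertible measure preserving transformations. It is \emph{ergodic} if the group they generate acts ergodically. For measurable $A\subset X$ write
\[
I_n=\mu(A\cap T_1^{-n}A\cap T_2^{-n}A).
\]
For $0<\delta<1$, let $M(\delta)$ be the largest number such that $\{n:I_n>M(\delta)-\varepsilon\}$ is syndetic for every ergodic system, every $A$ of measure $\delta$ and every $\varepsilon>0$.

\subsection*{Previous results}
The main theorem of Chu \cite{Chu} is $M(\delta)\ge\delta^4$. Donoso and Sun \cite{DS} showed that the exponent $4$ cannot be lowered. The bound $\delta^4$ was extended to amenable groups by Chu and Zorin-Kranich \cite{CZ}, and to polynomial and Hardy sequences by Frantzikinakis and Kuca \cite{FK}.

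The finest known information comes from a variational problem of Mandache \cite{Man}. For a function $f$ on a product $X_1\times X_2\times X_3$ of probability spaces, let $f_{ij}(x_i,x_j)$ and $f_i(x_i)$ be its marginals, obtained by integrating out the other variables. Put
\[
t(f)=\int f_{12}f_{13}f_{23},\qquad m(\delta)=\inf\Big\{t(f):0\le f\le1,\ \int f=\delta\Big\},
\]
and let $\check m$ be the largest convex function below $m$ on $[0,1]$. By Mandache \cite{Man} and Berger \cite{Ber}, the analogue of $M$ for corners in finite abelian groups lies between $\check m$ and $m$. The corresponding bounds
\begin{equation}\label{sandwich}
\check m\le M\le m
\end{equation}
are implicit in \cite{Chu}; see Section~\ref{red}. Mandache pointed out that the two bounds would agree if $m$ were convex. He also showed that $m(\delta)\ge\max(\delta^4,3\delta-2)$ and $m(3/4)\le13/32$. Fox, Sah, Sawhney, Stoner and Zhao \cite{F+} proved that, as $\delta\to0$, both $m$ and $\check m$ are $\delta^{4-o(1)}$ and $\check m(\delta)/\delta^4\to\infty$. To my knowledge, no value of $M$, $m$ or $\check m$ on $(0,1)$ was known.

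\subsection*{New results}

\begin{mainthm}\label{A}
For every $0<\delta<1$,
\[
M(\delta)\ge\check m(\delta)\ge\max\left\{\frac{64\,\delta^4}{\big(1+\sqrt{1+8\delta^{1/3}}\big)^3},\ \ \delta^3-\Big(\frac{\delta(1-\delta)}3\Big)^{3/2},\ \ 2\delta^2-\delta\right\}>\delta^4 .
\]
Moreover $M(3/4)=m(3/4)=\check m(3/4)=13/32$.
\end{mainthm}

The main result concerns all densities near $1$. Let $\nt x$ be the distance from $x$ to the nearest integer, and put
\[
\delta_s=(1-s)(1-2s),\qquad \psi_s=(1-s)(1-2s)^4=\frac{\delta_s^4}{(1-s)^3}.
\]

\begin{mainthm}\label{B}
There are absolute constants $s_0,c,C>0$ such that, for $0<s\le s_0$,
\[
\psi_s+c\,s^3\nt{1/s}\ \le\ M(\delta_s)\ \le\ m(\delta_s)\ \le\ \psi_s+C\,s^3\nt{1/s}.
\]
In particular, for every sufficiently large integer $N$,
\[
M\Big(\frac{(N-1)(N-2)}{N^2}\Big)=\frac{(N-1)(N-2)^4}{N^5},
\]
and $M(\delta)=\delta^3-\frac19(1-\delta)^2+O((1-\delta)^3)$ as $\delta\to1$.
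\end{mainthm}

The lower bound here goes beyond anything that \eqref{sandwich} can give.

\begin{maincor}\label{C}
For all large $N$, the function $\check m$ is affine on $[\delta_{1/N},\delta_{1/(N+1)}]$. At the endpoints $\check m=M=m$, and in the interior $\check m<M\le m$. In particular neither $m$ nor $M$ is convex.
\end{maincor}

By \cite{Man,Ber}, these results also determine the popular corner density for finite abelian groups at $3/4$ and at $\delta_{1/N}$ for large $N$. They also sharpen the bound $\delta^4$ of \cite{FK}. Recall that $p\in\Z[n]$ is \emph{intersective} if it has a root modulo every positive integer.

\begin{maincor}\label{D}
Let the system be ergodic, $\mu(A)=\delta$ and $\varepsilon>0$.
\begin{enumerate}
\item If $p$ is a nonzero intersective polynomial, then $\{n\ge1:I_{p(n)}>\check m(\delta)-\varepsilon\}$ is syndetic.
\item If $\gamma>0$ is not an integer and $B$ is the lower bound for $M(\delta)$ in Theorem~\ref{A} or \ref{B}, then $\{n\ge1:I_{[n^\gamma]}>B-\varepsilon\}$ has positive lower density.
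\end{enumerate}
These statements give the optimal constants at $\delta=3/4$ and at $\delta=\delta_{1/N}$ for large $N$.
\end{maincor}

We do not determine $M$ at every density, and we do not compute $s_0$. Some restriction on $s$ is necessary, since $\psi_s>13/32$ when $\delta_s=3/4$. For very small $\delta$, the bound of \cite{F+} is stronger than the explicit bound in Theorem~\ref{A}.

The picture near $\delta=1$ resembles the problem of minimizing triangle density in graphs. There Goodman's curve \cite{Goo}, Bollob\'as's polygon \cite{Bol} and Razborov's function \cite{Raz} play the roles of $\psi$, $\check m$ and $m$. We use Goodman's comparison of triangles with two-edge paths several times.

\subsection*{Notation}
Throughout, $\{i,j,k\}=\{1,2,3\}$ and $\|\cdot\|$ is the $L^2$ norm. A \emph{triple} $h$ consists of three bounded functions $h_{ij}=h_{ji}$ of $(x_i,x_j)$, and $t(h)=\int h_{12}h_{13}h_{23}$. We write $\UC_n$ for the limit of averages over intervals whose lengths tend to infinity. Constants in $O(\cdot)$ and $\ll$ are absolute unless a subscript is shown.

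\section{Reduction to inequalities}\label{red}

We use the structure theorem from Chu's proof.

\begin{proposition}[{\cite[Proposition 4.2, Lemma 4.3, Propositions 4.4 and 4.5]{Chu}}]\label{model}
Let $(X,\mu,T_1,T_2)$ be ergodic and $\mu(A)=\delta$. There are standard measure preserving systems $(Y_i,\nu_i,R_i)$, $i=1,2,3$, factor maps $z_i$ onto one ergodic rotation $z\mapsto z+\alpha$ of a compact metrizable abelian group $Z$, and a function $f:Y_1\times Y_2\times Y_3\to[0,1]$ with the following property. Disintegrate $\nu_i=\int_Z\nu_{i,z}\,dz$, and for $w\in Z$ set
\begin{gather*}
\nu^w=\iint\nu_{1,z}\otimes\nu_{2,z'}\otimes\nu_{3,z+z'+w}\,dz\,dz',\\
F_{ij}=\E_{\nu^0}(f\mid y_i,y_j),\qquad \Lambda(w)=\int F_{12}F_{13}F_{23}\,d\nu^w .
\end{gather*}
Then $\int f\,d\nu^0=\delta$ and
\begin{equation}\label{twist}
\UC_n\, e^{2\pi in\xi}\big(I_n-\Lambda(n\alpha)\big)=0\qquad\text{for all }\xi\in\mathbb R .
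\end{equation}
\end{proposition}

In Chu's notation, $f,F_{12},F_{13},F_{23}$ are $g,g_0,g_1,g_2$. Her sequence
\[
J_n=\int F_{12}(y_1,y_2)F_{13}(y_1,R_3^ny_3)F_{23}(y_2,R_3^ny_3)\,d\nu^0
\]
equals $\Lambda(n\alpha)$.

Every $\nu^w$ has pair marginals $\nu_i\otimes\nu_j$. Approximating each $F_{ij}$ in $L^1$ by $[0,1]$-valued step functions on rectangles therefore approximates $\Lambda$ uniformly by sums of convolutions of bounded functions on $Z$. So $\Lambda$ is continuous. By \eqref{twist} and equidistribution,
\begin{equation}\label{weight}
\UC_n\,\chi(n\alpha)(I_n-b)=\int_Z\chi\,(\Lambda-b)\qquad(\chi\in C(Z),\ b\in\mathbb R).
\end{equation}
If $b<\max\Lambda$, the right side is positive for some $\chi\ge0$. Hence
\begin{equation}\label{synd}
\{n:I_n>\max\Lambda-\varepsilon\}\text{ is syndetic for every }\varepsilon>0.
\end{equation}
This weighting argument is due to Frantzikinakis \cite{Fra}.

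Put $\omega=(z_1(y_1),z_2(y_2))$. Under $\nu^0$, the variable $\omega$ is a function of any two of the coordinates, and the three coordinates are independent given $\omega$. Let $f^\omega$ denote $f$ on this conditional product space. For almost every $\omega$ its pair marginals are the $F_{ij}$. Thus
\begin{equation}\label{two}
\Lambda(0)=\int t(f^\omega)\,d\omega,\qquad 
\int_Z\Lambda=\int F_{12}F_{13}F_{23}\,d\nu_1\,d\nu_2\,d\nu_3 .
\end{equation}
By Jensen's inequality $\Lambda(0)\ge\check m(\delta)$, so $M\ge\check m$. For Theorem~\ref{B} we shall use both quantities in \eqref{two}.

For $M\le m$ we use the construction of Chu and Mandache. Let $f:X_1\times X_2\times X_3\to[0,1]$, where we may assume that the spaces are standard. On
$X_1^\Z\times X_2^\Z\times X_3^\Z\times[0,1]^{\Z^2}$, with product measure and shifts $S$, put
\[
T_1=\mathrm{id}\times S\times S\times S^{(1,0)},\qquad T_2=S\times\mathrm{id}\times S\times S^{(0,1)}.
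\]
The system is ergodic because $T_1T_2$ is mixing. The set $A=\{(x,y,z,\xi):\xi_{(0,0)}<f(x_0,y_0,z_0)\}$ has measure $\int f$, and
\begin{equation}\label{bern}
I_n=\E\, f(x_0,y_0,z_0)f(x_0,y_n,z_n)f(x_n,y_0,z_n)=t(f)\qquad(n\ne0).
\end{equation}
This proves \eqref{sandwich}.

\section{Proof of Theorem~\ref{A}}

Call the three functions in the theorem $\phi_0,\phi_1,\phi_2$. Clearly $\phi_0(\delta)>\delta^4$. Let $0\le f\le1$ and $\int f=\delta$.

\emph{The bound $\phi_0$.} By continuity we may assume that $f$ is bounded away from $0$. Let $\E$ be expectation for the probability density $f/\delta$. Put
\[
L_{ij}=\E\log(f_{ij}/\delta),\qquad p=e^{-(L_{12}+L_{13}+L_{23})/3},\qquad y=t(f)^{1/3}/\delta .
\]
By Jensen's inequality, $t(f)\ge\delta\,\E(f_{12}f_{13}f_{23})\ge\delta^4p^{-3}$. That is, $yp\ge\delta^{1/3}$.

Assume that $L_{12}$ is the largest of the $L_{ij}$. For $i=1,2$ consider the unit vectors $v_i=\sqrt{f_{i3}(x_i,\cdot)/f_i(x_i)}$ in $L^2(X_3)$, and let $B=\langle v_1,v_2\rangle\in[0,1]$. Their Gram matrix has norm $1+B$, so $\langle v_1,1\rangle^2+\langle v_2,1\rangle^2\le1+B$. Also $\langle v_i,1\rangle=\E(\sqrt{f_i/f_{i3}}\mid x_i)$ and $\E\log(f_i/\delta)\ge0$. Jensen's inequality gives $\E\langle v_i,1\rangle^2\ge e^{-L_{i3}}$, and therefore $\E B\ge2p-1$.

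By Cauchy--Schwarz, $\int f_{13}f_{23}\,dx_3\ge f_1f_2B^2\ge f_1f_2B^3$. Since $\E(1/f_i)=1/\delta$, H\"older's inequality gives
\[
t(f)\ge\delta\,\E(f_1f_2B^3)\ge\delta^3(\E B)^3.
\]
So $y\ge2p-1$, and $y(1+y)\ge2yp\ge2\delta^{1/3}$. This is equivalent to $t(f)\ge\phi_0(\delta)$.

\emph{The bound $\phi_1$.} Use the Hoeffding decomposition $f_i=\delta+a_i$, $f_{ij}=\delta+a_i+a_j+w_{ij}$. The functions $a_i$ and $w_{ij}$ have mean zero in each of their variables, so
\begin{equation}\label{hoef}
t(f)=\delta^3+\delta\sum_i\|a_i\|^2+\sum_{i<j}\int a_ia_jw_{ij}+t(w).
\end{equation}
Let $r=\sqrt{\delta(1-\delta)/3}$. We may assume $r\le\delta$, since otherwise $\phi_1(\delta)<0$. Bessel's inequality gives $\sum_{i<j}\|w_{ij}\|^2\le3r^2$. Hence $|t(w)|\le\prod_{i<j}\|w_{ij}\|\le r^3$ and
\[
\Big|\sum_{i<j}\int a_ia_jw_{ij}\Big|\le\sqrt3\,r\Big(\sum_{i<j}\|a_i\|^2\|a_j\|^2\Big)^{1/2}\le r\sum_i\|a_i\|^2 .
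\]
Thus $t(f)\ge\delta^3-r^3=\phi_1(\delta)$.

\emph{The bound $\phi_2$.} This is Goodman's argument. From $\int f_{12}(1-f_{13})(1-f_{23})\ge0$ we get $t(f)\ge\|f_1\|^2+\|f_2\|^2-\delta\ge\phi_2(\delta)$.

\emph{Convexity.} We have $\phi_0=(\delta y)^3$, where now $y>0$ solves $y(1+y)=2\delta^{1/3}$. The derivative of $\delta y$ is $y+\frac{y(1+y)}{3(1+2y)}$, which increases with $\delta$. So $\phi_0$ is convex, as is $\phi_2$. On $[1/4,27/28]$,
\[
\phi_1''\ge6\delta-\frac1{4\sqrt{3\delta(1-\delta)}}\ge\frac32-\frac79>0.
\]
Moreover $\phi_1\le0$ on $[0,1/4]$ and $\phi_1\le\phi_2$ on $[27/28,1]$. Hence $\max(\phi_0,\phi_1,\phi_2)$ is convex, and so it is at most $\check m$.

Finally $\phi_1(3/4)=13/32$. Mandache's example, the indicator of the nonconstant points of $\{0,1\}^3$, has mean $3/4$ and $t=13/32$. \qed

\section{A triangle inequality with explicit slack}

For a $[0,1]$-valued triple $h$ we use the following notation from now on:
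\begin{gather*}
\sigma_{ij}(x_i)=\int h_{ij}\,dx_j,\qquad\tilde\sigma_{ij}(x_i)=\int h_{ij}^{3/2}\,dx_j,\\
\rho_i=\int h_{jk},\qquad\pi_i=\int h_{jk}^2,\qquad\beta=\sum_i(\rho_i-\pi_i).
\end{gather*}
Note that $\sigma_{ij}$ and $\sigma_{ji}$ are functions of different variables.

\begin{lemma}\label{core}
Let $p_i,b_i$ be bounded functions on $X_i$ and let $a$ be a real number. Suppose that for each $i$
\[
\int p_i=3a\ge\rho_1+\rho_2+\rho_3,\quad 0\le b_i\le\rho_i,\quad\int b_i\le\rho_i-\pi_i,\quad
p_i\ge\sigma_{ij}+\sigma_{ik}+\rho_i-b_i .
\]
Put $\theta=3a-\sum_i\pi_i$, $W=\sum_i\|p_i-3a\|^2$ and $U=\sum_i\|\tilde\sigma_{ij}-\tilde\sigma_{ik}\|^2$. Then
\[
12\,t(h)+\tfrac13U+\tfrac3{40}a\theta\le12a^2+11W .
\]
\end{lemma}

\begin{proof}
Let $r=3a-\sum\rho_i\ge0$, so that $\theta=r+\beta$. Put
\[
S_i=\sigma_{ij}+\sigma_{ik},\qquad P_i=\int h_{ij}^2\,dx_j+\int h_{ik}^2\,dx_k,\qquad \Delta_i=p_i-3a.
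\]
Then $0\le P_i\le S_i\le3a+\Delta_i$. By AM--GM, $h_{12}h_{13}h_{23}\le\frac13\sum_i(h_{ij}h_{ik})^{3/2}$. Together with Cauchy--Schwarz this gives
\begin{equation}\label{start}
12\,t(h)+U\le\sum_i\int(\tilde\sigma_{ij}+\tilde\sigma_{ik})^2\le\sum_i\int P_iS_i .
\end{equation}

\emph{Case 1: $\theta>6a/5$.} Pointwise,
\[
P_iS_i\le3aP_i+3a|\Delta_i|+\Delta_i^2\le3aP_i+11\Delta_i^2+\tfrac9{40}a^2.
\]
So \eqref{start} is at most $6a(3a-\theta)+11W+a^2\le12a^2+11W-a\theta/6$, which suffices.

\emph{Case 2: $\theta\le6a/5$.} Put $A_i=3a-\rho_i$ and $v_i=A_i+\Delta_i+b_i-P_i$. Then $0\le v_i\le3a+\Delta_i$ and $\int v_i\le\theta$. Dropping the index $i$,
\begin{align*}
PS&\le PA+P(\Delta+b)=PA+(A+\Delta+b-v)(\Delta+b)\\
&\le PA+A\Delta+3ab+\Delta^2+\Delta(2b-v),
\end{align*}
where we used $A+b\le3a$. Where $\Delta\ge0$, the last term is at most $10\Delta^2+b^2/10\le10\Delta^2+\frac3{10}ab$. Where $\Delta<0$, it is at most $10\Delta^2+v^2/40\le10\Delta^2+\frac3{40}av$. Since $\sum\int b_i\le\beta\le\theta$ and $\sum\int v_i\le3\theta$, we get
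\begin{equation}\label{mid}
\sum_i\int P_iS_i\le\sum_iA_i(\pi_j+\pi_k)+3a\beta+11W+\tfrac{21}{40}a\theta .
\end{equation}
For $x\in\mathbb R^3$ let $x^\circ$ be its projection orthogonal to $(1,1,1)$. Expanding,
\begin{align*}
\sum_iA_i(\pi_j+\pi_k)+3a\beta&=(3a-\theta)(4a+\tfrac23r)+\langle\rho^\circ,\pi^\circ\rangle+3a(\theta-r)\\
&=12a^2-a\theta-ar-\tfrac23r\theta+\langle\rho^\circ,\pi^\circ\rangle .
\end{align*}
Let $\tilde\rho_i=\int h_{jk}^{3/2}$ and write $(\rho_i+\pi_i)/2=\tilde\rho_i+w_i$. Then $0\le w_i\le(\rho_i-\pi_i)/2$, so $|w^\circ|^2\le\frac23(\sum w_i)^2\le\theta^2/6$. Also $3|\tilde\rho^\circ|^2=\sum_{j<k}(\tilde\rho_j-\tilde\rho_k)^2\le U$. Therefore
\[
\langle\rho^\circ,\pi^\circ\rangle\le|\tilde\rho^\circ+w^\circ|^2\le\tfrac23U+\tfrac13\theta^2\le\tfrac23U+\tfrac25a\theta .
\]
Substitute into \eqref{mid} and \eqref{start}, and use $1-\frac{21}{40}-\frac25=\frac3{40}$.
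\end{proof}

\section{The sharp inequality and its stability}\label{stab}

Let $0<\tau<1/6$ be a small absolute constant, chosen at the end of this section, and let $s>0$ be sufficiently small in terms of $\tau$. Put
\[
q=1-2s,\qquad\lambda=\frac{d\psi_s}{d\delta_s}=q^3\Big(3+\frac{2s}{3-4s}\Big).
\]
Note that $3-\lambda\le18s$.

A $[0,1]$-valued triple $F$ is \emph{consistent} if $\int F_{ij}\,dx_j=\int F_{ik}\,dx_k=:F_i$ for each $i$. It is \emph{flat} if in addition $F_i\ge1-36s$ for each $i$. A consistent triple has a common mean $\bar F$, and we define its \emph{defect} by
\[
D(F)=t(F)-\psi_s-\lambda(\bar F-\delta_s).
\]
We apply these terms to a function $f$ of three variables through its pair marginals. We shall show that $D(f)\ge0$ whenever $0\le f\le1$.

\begin{lemma}\label{trunc}
Let $0\le f\le1$ and $d=\max_i(1-f_i(x_i))$. Set $f'=1$ where $d>36s$, and $f'=f$ elsewhere. Then $f'$ is flat and $D(f')+18s\int(f'-f)\le D(f)$.
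\end{lemma}

\begin{proof}
Flatness is clear. Put $\varphi=f'-f\ge0$ and $f^y=f+y\varphi$ for $0\le y\le1$. Then
\[
\frac d{dy}t(f^y)=\int\varphi\sum_{i<j}G_{ij},\qquad G_{ij}=\int f^y_{ik}f^y_{jk}\,dx_k\le\min(f_i^y,f_j^y).
\]
At a point where $\varphi>0$, choose $i$ with $1-f_i=d$. There $f_i'=1$, so $f_i^y=1-(1-y)d$, and the sum of the three functions $G$ is at most $3-2(1-y)d$. Integrating in $y$ gives $D(f')-D(f)\le\int\varphi\,(3-\lambda-d)\le-18s\int\varphi$.
\end{proof}

To a flat triple $F$ we attach the following objects:
\begin{gather*}
u_{ij}=1-F_{ij}/q,\qquad H_{ij}=1_{\{u_{ij}>\tau\}},\qquad h_{ij}=u_{ij}H_{ij},\qquad l_{ij}=u_{ij}-h_{ij},\\
e_{ij}=\sigma_{ij}-s,\qquad V=\sum_{i\ne j}\|e_{ij}\|^2,\qquad\bar e=\sum_i(\rho_i-s),\qquad L=\sum_{i<j}\|l_{ij}\|^2,\\
\gamma=\sum_ih_{ij}h_{ik}(1-h_{jk}),\qquad\Gamma=\int\gamma .
\end{gather*}
Since $1-F_{ij}=2s+qu_{ij}\ge u_{ij}$, we have $0\le h_{ij}\le(1-F_{ij})H_{ij}$. Thus $\sigma_{ij}\le36s$. Also $\int|u_{ij}|\,dx_j\le38s/q\le40s$. We record three formulas:
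\begin{align}
q^{-3}D(F)&=s^2-t(u)+q^{-2}\sum_i\|F_i-\delta_s\|^2+\frac{2s}{3-4s}(\delta_s-\bar F),\label{defect}\\
3t(h)+\Gamma&=\sum_i\int\sigma_{ij}\sigma_{ik}=3s^2+2s\bar e+O(V),\label{goodman}\\
t(u)&\le t(h)+\tau\Gamma+O(sL).\label{count}
\end{align}
For \eqref{defect}, expand $t(F)=q^3\int\prod_{i<j}(1-u_{ij})$, and use $\psi_s=q^3(1-3s+2s^2)$ and $\int u_{ij}\,dx_j=s+(\delta_s-F_i)/q$. Formula \eqref{goodman} is immediate. For \eqref{count}, expand $u=h+l$. The terms with one factor $l$ sum to at most $\tau\Gamma$, because $l_{ij}\le\tau(1-h_{ij})$. Each term with at least two factors $l$ is bounded by an integral $\frac12\int(l_{ij}^2+l_{ik}^2)|u_{jk}|\le20sL$.

\begin{proposition}\label{stable}
For a suitable absolute $\tau$ and all sufficiently small $s$, every flat function $f:X_1\times X_2\times X_3\to[0,1]$ satisfies $D(f)\ge0$ and
\[
V+s\beta+sL+s\Big|\bar e-\frac3{3-4s}\Big(\delta_s-\int f\Big)\Big|\ll D(f).
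\]
\end{proposition}

\begin{proof}
\emph{Step 1: applying Lemma~\ref{core}.} Put
\[
g=1-f,\qquad\kappa=H_{12}+H_{13}+H_{23},\qquad Q=\max(\kappa-1,0),\qquad R=g+Q-g\kappa .
\]
Then $R\ge0$, since $R=g$ where $\kappa=0$ and $R=(\kappa-1)f$ elsewhere. Define
\[
p_i=g_i+Q_i,\qquad 3a=\int(g+Q),\qquad b_i=\int fh_{jk}\,dx_j\,dx_k .
\]
We have $0\le b_i\le\rho_i$ and $\int b_i=q\int(1-h_{jk})h_{jk}\le\rho_i-\pi_i$. Because $g+Q=R+g\kappa$, $g_{ij}H_{ij}\ge h_{ij}$ and $H_{jk}\ge h_{jk}$, we also have
\[
p_i\ge\sigma_{ij}+\sigma_{ik}+\rho_i-b_i,\qquad r:=3a-\sum_i\rho_i\ge\int R\ge0 .
\]
So Lemma~\ref{core} applies. With its notation, set
\[
\cS=a^2-t(h)+W+(a-s)^2 .
\]
The lemma gives $12\cS\ge W+12(a-s)^2+\frac13U+\frac3{40}a\theta$. Since $\theta\le3a$ and $s\theta\le a\theta+(a-s)^2+\theta^2$, it follows that
\begin{equation}\label{s1}
W+U+(a-s)^2+\theta^2+s\theta+|a^2-t(h)|\ll\cS .
\end{equation}
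Recall that $\theta=r+\beta$.

\emph{Step 2: $V+\Gamma\ll\cS$.} From $Q\le\sum_iH_{ij}H_{ik}$ and $\int H_{ij}\,dx_j\le36s/\tau$ we get $Q_i\ll_\tau s^2$. Hence $p_i\le37s$. Each of the functions
\[
\sigma_{ij}-\tilde\sigma_{ij},\qquad b_i,\qquad p_i-\sigma_{ij}-\sigma_{ik}-\rho_i+b_i
\]
takes values in $[0,37s]$ and has mean at most $\theta$. By \eqref{s1}, each has squared norm $O(\cS)$.

The first of these estimates and $U\ll\cS$ give $\|\sigma_{ij}-\sigma_{ik}\|^2\ll\cS$, and so $(\rho_j-\rho_k)^2\ll\cS$. As $\bar e=3(a-s)-r$, we obtain $(\rho_i-s)^2\ll\cS$. The other two estimates and $\|p_i-3s\|^2\ll\cS$ now give $\|\sigma_{ij}+\sigma_{ik}-2s\|^2\ll\cS$. Hence $V\ll\cS$. By \eqref{goodman},
\[
\Gamma\le3s^2+6s(a-s)-3t(h)+O(V)\le3(a^2-t(h))+O(V)\ll\cS .
\]
The implied constants in \eqref{s1} and in $V+\Gamma\ll\cS$ do not depend on $\tau$.

\emph{Step 3: the overlap $Q$.} For each $i$ we have $|Q-2h_{ij}h_{ik}|\le2\gamma/\tau^2$ pointwise. Indeed, the left side vanishes if $\kappa\le1$. If $\kappa=2$, then $\gamma\ge\tau^2$. If $\kappa=3$, the left side is at most $2(1-h_{ij})+2(1-h_{ik})\le2\gamma/\tau^2$.

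So $Q_i-2\sigma_{ij}\sigma_{ik}$ has $L^1$ norm $O_\tau(\cS)$, and it is bounded by $O_\tau(s^2)$. Also $\|\sigma_{ij}\sigma_{ik}-s^2\|^2\ll s^2V$. It follows that
\[
\|Q_i-2s^2\|^2\ll_\tau s^2\cS,\qquad\int Q=2t(h)+O_\tau(\cS)=2a^2+O_\tau(\cS).
\]
Now $\delta_s-f_i=(p_i-3s)-(Q_i-2s^2)$. Therefore
\begin{align}
\delta_s-\int f&=(3-4s)(a-s)+O_\tau(\cS),\label{s2}\\
\sum_i\|f_i-\delta_s\|^2&\ge W+27(a-s)^2-O_\tau(s\cS).\label{s3}
\end{align}

\emph{Step 4: the functions $l_{ij}$.} Integrate $g=R-Q+g\kappa$ in $x_3$. On the set $\{H_{12}=0\}$ this gives
\[
q\,l_{12}=g_{12}-2s=R_{12}+e_{13}+e_{23}+\zeta,
\qquad
\zeta=-Q_{12}+\sum_{i=1}^2\int(gH_{i3}-h_{i3})\,dx_3 .
\]
Put $\zeta=0$ off this set. Then $|\zeta|\ll_\tau s$. On $\{H_{12}=0\}$ we have $Q\le\gamma/\tau^2$. Moreover
\[
\int|gH_{i3}-h_{i3}|\le\int fH_{i3}+\int(H_{i3}-h_{i3})=(q+1)\int(H_{i3}-h_{i3})\le2\beta/\tau .
\]
Hence $\|\zeta\|^2\ll_\tau s(\Gamma+\beta)\ll\cS$. Multiply the formula for $q\,l_{12}$ by $l_{12}$ and integrate. Since $l_{12}\le\tau$, $R\ge0$ and $\int R\le\theta$, we get
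\[
q\|l_{12}\|^2\le\tau\theta+O_\tau(\sqrt\cS)\,\|l_{12}\| .
\]
The same holds for the other two pairs, so
\begin{equation}\label{s4}
sL\le\big(O(\tau)+O_\tau(s)\big)\cS .
\end{equation}

\emph{Step 5: conclusion.} Insert \eqref{count}, \eqref{s2}, \eqref{s3}, \eqref{s4} and $\Gamma\ll\cS$ into \eqref{defect}:
\begin{align*}
q^{-3}D(f)&\ge s^2+2s(a-s)-t(h)+W+27(a-s)^2-\big(O(\tau)+O_\tau(s)\big)\cS\\
&\ge\big(1-O(\tau)-O_\tau(s)\big)\cS .
\end{align*}
Choose first $\tau$ and then $s$ small enough that $D(f)\ge\cS/2$. The stated estimates follow from Step 2, \eqref{s1}, \eqref{s2}, \eqref{s4} and $\bar e=3(a-s)-r$.
\end{proof}

From now on $\tau$ is fixed. Lemma~\ref{trunc} and Proposition~\ref{stable} give, for all small $s$ and all $0\le f\le1$,
\begin{equation}\label{tangent}
t(f)\ge\psi_s+\lambda\Big(\int f-\delta_s\Big).
\end{equation}

\section{Integrality}

If $V$, $\Gamma$ and $\beta$ vanish, then $h$ describes $1/s$ disjoint complete tripartite blocks, so $1/s$ is an integer. We need a linear quantitative form of this fact.

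\begin{lemma}\label{integer}
For a flat triple put $E=V+\Gamma+s\beta+s|\bar e|$. Then $s^3\nt{1/s}\ll E$.
\end{lemma}

\begin{proof}
By \eqref{goodman}, $t(h)=s^2+O(E)$. For each $i$,
\[
t(h)+O(\Gamma)=\int\sigma_{ij}\sigma_{ik}=s^2+s\bar e-s(\rho_i-s)+O(V).
\]
So $\rho_i-s=O(E/s)$. Equivalently, $\int e_{ij}=O(E/s)$ for all $i\ne j$.

Put $z_{ij}=e_{ij}/s\in[-1,35]$ and $w_{ij}=\max(1+z_{ij},1/2)$. Consider the kernels
\[
K_{ij}(x_i,x_j)=\frac{h_{ij}(x_i,x_j)}{s\sqrt{w_{ij}(x_i)\,w_{ji}(x_j)}}.
\]
Since $\sigma_{ij}\le sw_{ij}$, Cauchy--Schwarz shows that they define operators of norm at most $1$ on the $L^2$ spaces.

Both $\int h_{ij}z_{ij}=\int e_{ij}+\|e_{ij}\|^2/s$ and $\int h_{ij}z_{ij}^2$ are $O(E/s)$. Using $w^{-1}=1-z+O(z^2)$, we obtain
\[
s^2\|K_{ij}\|^2=\int h_{ij}\big(1-z_{ij}-z_{ji}+O(z_{ij}^2+z_{ji}^2)\big)+O(\beta)=s+O(E/s).
\]
Similarly, for $n=1,2$,
\[
\int h_{12}h_{13}h_{23}\,z_{ij}^n=\int\sigma_{ij}\sigma_{ik}\,z_{ij}^n+O(\Gamma)=O(E).
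\]
Using $w^{-1/2}=1-z/2+O(z^2)$, we obtain $s^3t(K)=t(h)+O(E)=s^2+O(E)$. Thus $t(K)$ and the three numbers $\|K_{ij}\|^2$ all equal $1/s+O(E/s^3)$.

Let $\varsigma$ run over the singular values of the three operators, with multiplicity. They lie in $[0,1]$. H\"older's inequality for Schatten norms and AM--GM give $3t(K)\le\sum\varsigma^3$. Hence
\[
\sum(\varsigma^2-\varsigma^3)\le\sum_{i<j}\|K_{ij}\|^2-3t(K)\ll E/s^3.
\]
Finally $\nt{\varsigma^2}\le4(\varsigma^2-\varsigma^3)$. So $\|K_{12}\|^2$, which is the sum of the squared singular values of $K_{12}$, is within $O(E/s^3)$ of an integer. The same is then true of $1/s$.
\end{proof}

\section{Proofs of Theorem~\ref{B} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{B}, lower bound]
Let $\mu(A)=\delta_s$ and use the notation of Section~\ref{red}. Put $\cD=\max\Lambda-\psi_s$. By \eqref{synd} it suffices to show that $\cD\ge c\,s^3\nt{1/s}$.

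Apply Lemma~\ref{trunc} in each fibre. That is, set $f'=1$ where $\max_i\E_{\nu^0}(1-f\mid\omega,y_i)>36s$, and $f'=f$ elsewhere. Let $\delta'=\int f'\,d\nu^0\ge\delta_s$. By \eqref{two},
\begin{equation}\label{fib}
\int D(f'^{\,\omega})\,d\omega+18s(\delta'-\delta_s)\le\int D(f^\omega)\,d\omega=\Lambda(0)-\psi_s\le\cD .
\end{equation}
Both terms on the left are nonnegative.

Now regard $F'_{ij}=\E_{\nu^0}(f'\mid y_i,y_j)$ as a triple on the full product of the spaces $(Y_i,\nu_i)$. The coordinates are pairwise independent under $\nu^0$. Hence this triple is consistent, with $F_i'=\E_{\nu^0}(f'\mid y_i)$, and it is flat. Since $t(F')\le t(F)+3(\delta'-\delta_s)$, the second formula in \eqref{two} gives
\begin{equation}\label{glob}
D(F')\le\int_Z\Lambda-\psi_s+(3-\lambda)(\delta'-\delta_s)\le2\cD .
\end{equation}

Let $u,h,l,V,\Gamma,\beta,L,\bar e$ be the objects attached to $F'$. The functions $h_{ij}$ and $l_{ij}$ restrict, on almost every fibre, to those attached to $f'^{\,\omega}$. So $\beta$, $L$ and $\bar e$ are the averages of their fibre versions. The function $\sigma_{ij}=\E_{\nu^0}(h_{ij}\mid y_i)$ is a conditional expectation of its fibre version $\E_{\nu^0}(h_{ij}\mid\omega,y_i)$. So $V$ is at most the average of its fibre versions. Averaging Proposition~\ref{stable} over $\omega$ and using \eqref{fib}, we find
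\[
V+s\beta+sL+s|\bar e|\ll\cD .
\]

The quantity $\Gamma$ is not an average over fibres, and we bound it using \eqref{glob}. Formulas \eqref{defect}--\eqref{count} hold for every flat triple. They yield
\[
q^{-3}D(F')\ge s^2-t(u)-O(\cD)\ge s^2-t(h)-\tau\Gamma-O(\cD)\ge(\tfrac13-\tau)\Gamma-O(\cD).
\]
Hence $\Gamma\ll\cD$, and Lemma~\ref{integer} gives $s^3\nt{1/s}\ll\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, upper bound]
Let $f^{(N)}$ be the indicator of the points of $\{1,\dots,N\}^3$ with distinct coordinates. (For $N=3$ this example is used in \cite{CZ}.) Its pair marginals are $(1-2/N)1_{\{x_i\ne x_j\}}$. So its one-variable marginals are the constant $\delta_{1/N}$, and $t(f^{(N)})=\psi_{1/N}$.

Given $s$, let $N$ be the integer nearest to $1/s$, so that $|s-1/N|\ll s^2\nt{1/s}$. Put
\[
\vartheta=\min\Big(\frac{\delta_s}{\delta_{1/N}},\frac{1-\delta_s}{1-\delta_{1/N}}\Big)=1-O(s\nt{1/s}),
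\qquad f=\delta_s+\vartheta\big(f^{(N)}-\delta_{1/N}\big).
\]
Then $0\le f\le1$ and $\int f=\delta_s$. Write $G(s)=\delta_s^3-\psi_s=s^2(1-s)(1-2s)^3$. By \eqref{hoef},
\[
t(f)-\psi_s=G(s)-\vartheta^3G(1/N)=O(s^3\nt{1/s}).
\]
This proves the upper bound. The asymptotic formula in the theorem follows from $G(s)=s^2+O(s^3)$ and $1-\delta_s=3s-2s^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
As a function of $\delta=\delta_s$, the quantity $\psi_s$ is smooth near $\delta=1$. It is convex there, because its derivative is $\lambda=3-\frac{52}3s+O(s^2)$, a smooth function of $s$. Let $\ell_N$ be its chord over $[\delta_{1/N},\delta_{1/(N+1)}]$. By Theorem~\ref{B}, $M=m=\ell_N$ at the endpoints, so $\check m\le\ell_N$ on this interval. For $\delta_s$ in the interval,
\[
\ell_N(\delta_s)-\psi_s\ll(\delta_s-\delta_{1/N})(\delta_{1/(N+1)}-\delta_s)\ll s^4\nt{1/s}.
\]
So there is $N_0$ such that $\ell_N<M\le m$ in the interior whenever $N\ge N_0$.

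Consider the function equal to the tangent line at $\delta_{1/N_0}$ to the left of that point, to the chords $\ell_N$ to the right of it, and to $1$ at $1$. It is convex, and it lies below $m$ by \eqref{tangent} and the previous paragraph. Hence $\check m=\ell_N$ on each of these intervals.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
We follow the deduction in \cite{FK}. Theorems 1.1 and 1.2 there state the following for any system, ergodic or not, and any sequence $C(n)=\int f_0\cdot T_1^nf_1\cdot T_2^nf_2\,d\mu$ with bounded $f_i$. First, $C([n^\gamma])$ and $C(n)$ have the same Ces\`aro limit. Second, if $K!\mid p(n_K)$ for each $K$, then
\[
\lim_{K\to\infty}\UC_n\,C\big(p(K!\,n+n_K)\big)=\lim_{K\to\infty}\UC_n\,C(K!\,n),
\]
where the averages are over intervals of positive integers. Taking products with circle rotations shows that $e^{2\pi in\xi}I_n$ and $e^{2\pi in\xi}$ are such sequences. By linearity and uniform approximation, both identities hold for $C(n)=\chi(n\alpha)(I_n-b)$, where $\chi\in C(Z)$ and $b\in\mathbb R$.

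For (2), take $b=B-\varepsilon$. The proofs of Theorems~\ref{A} and \ref{B} show that $b<\max\Lambda$. Choose $\chi\ge0$ making \eqref{weight} positive. Then $C([n^\gamma])>0$ on a set of positive lower density.

For (1), take $b=\check m(\delta)-\varepsilon<\Lambda(0)$. Choose $\chi\ge0$ supported in $\{\Lambda>b\}$ with $\chi(0)>0$. Let $Z_K$ be the closure of $K!\,\Z\alpha$. The indicator of $K!\,\Z$ is a trigonometric polynomial, so \eqref{twist} shows that $\UC_nC(K!\,n)$ is the Haar mean of $\chi(\Lambda-b)$ on $Z_K$. These means converge to the Haar mean on $\bigcap_KZ_K$, which is positive. So for a large fixed $K$ we have $C(p(K!\,n+n_K))>0$ for a syndetic set of $n$, which proves (1).

Optimality follows from \eqref{bern}, which holds for every $n\ne0$.
\end{proof}

\end{document}
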